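\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\s}{\mathcal{S}^-}
\newcommand{\N}{\tilde{\mathcal{N}}}
\newcommand{\MM}{\mathfrak{M}}

\title{Short proofs of the stability and uniqueness criteria\\ for Hamilton-Jacobi equations without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold and let $H(x,p,u)$ be Tonelli in $p$ and Lipschitz in $u$. Ruan, Wang and Yan showed that the averages of $\partial H/\partial u$ against Mather measures give criteria for the stability, instability and uniqueness of stationary viscosity solutions of
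\[
w_t+H(x,Dw,w)=0.
\]
They also decomposed the Ma\~n\'e set according to the stationary solutions. We give short proofs of these four theorems under the original hypotheses. Stability follows from one compactness argument, instability from one scalar differential equation, and uniqueness and global stability from the connectedness of $C(M,\R)$. The proofs use neither the forward semigroup nor the convergence of minimizers to calibrated curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Assumptions and motivation}

\subsubsection{Lyapunov stability and the purpose of this work}
A zero $u_0$ of the scalar equation $\dot u=-H(u)$ attracts its neighbors if $H'(u_0)>0$ and repels them if $H'(u_0)<0$. If $H'$ is positive at every zero, then there is at most one zero, and it attracts the whole line. Ruan, Wang and Yan \cite{RWY} found the counterparts of these facts for the equation
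\begin{equation}\label{HJe}\tag{$\mathrm{HJ_e}$}
w_t(x,t)+H(x,Dw(x,t),w(x,t))=0,\quad (x,t)\in M\times(0,+\infty).
\end{equation}
Our purpose is to prove their theorems by arguments that stay close to the scalar case.

Throughout, $M$ is a compact connected Riemannian manifold without boundary, and $H\in C^3(T^*M\times\R)$ satisfies the following conditions, in which subscripts denote partial derivatives.
\begin{itemize}
\item[(H1)] $H_{pp}$ is positive definite everywhere.
\item[(H2)] $H(x,\cdot,u)$ is superlinear for each $(x,u)$.
\item[(H3)] $|H_u|\leqslant\lambda$ for some constant $\lambda>0$.
\end{itemize}

\subsubsection{The solution semigroup}
For $\va\in C(M,\R)$, let $(x,t)\mapsto T_t\va(x)$ be the unique viscosity solution of \eqref{HJe} with initial value $\va$; see \cite{WWY19a}. The set $\s$ of common fixed points of the semigroup $\{T_t\}_{t\geqslant0}$ is the set of viscosity solutions of
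\begin{equation}\label{HJs}\tag{$\mathrm{HJ_s}$}
H(x,Dv(x),v(x))=0,\quad x\in M.
\end{equation}

\begin{definition}
A solution $v\in\s$ is \emph{stable} if $\sup_{t\geqslant0}\|T_t\va-v\|_\infty\to0$ as $\|\va-v\|_\infty\to0$, and \emph{unstable} otherwise. Its \emph{basin} is
\[
B(v):=\{\va\in C(M,\R):\ \|T_t\va-v\|_\infty\to0\text{ as }t\to+\infty\}.
\]
A stable $v$ is \emph{asymptotically stable} if $B(v)$ is a neighborhood of $v$, and \emph{globally asymptotically stable} if $B(v)=C(M,\R)$.
\end{definition}

\subsubsection{Earlier work}
The proofs in \cite{RWY} rest on a weak KAM theory for pairs of backward and forward solutions, developed there without monotonicity in $u$. Perturbations from above and from below are estimated separately, and for the latter the minimizers are shown to be $C^1$-close to calibrated curves. Uniqueness is obtained by a case analysis involving both semigroups.

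Several special classes of Hamiltonians have been studied as well. Xu, Yan and Zhao \cite{XYZ} treated the circle by means of sub- and supersolutions. Ni and Yan \cite{NY} proved criteria for $H=G(x,p)+W(x,u)$, with $G$ merely continuous, convex and coercive, using critical values, closed measures and the forward semigroup. Jin, Yan and Zhao \cite{JYZ} determined the basin and the sharp convergence rate when $H=a(x)u+G(x,p)$. None of these classes contains all Hamiltonians satisfying (H1)--(H3). A sequel to \cite{RWY} is cited in \cite{JYZ}; we have not seen it.

\subsubsection{Methods and tools}
The characteristic system of \eqref{HJe} is
\begin{equation}\label{C}\tag{C}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=\langle p,H_p\rangle-H.
\end{equation}
Two observations shorten the proofs.

First, an orbit of \eqref{C} on which $u=v(x)$, with $v\in\s$, automatically satisfies $p=Dv(x)$. Hence time averages along long orbits that are close to $v$ \emph{in the value $u$ alone} accumulate at Mather measures of $v$. There is no need to approximate these orbits by calibrated curves, and perturbations of both signs can be handled at once.

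Second, $T_t$ commutes with infima. This forces a bounded solution to converge as soon as its lower limit is asymptotically stable. It follows that if all stationary solutions are asymptotically stable, then every basin is both open and closed.

The other ingredients are borrowed. From \cite{RWY} we keep the use of time averages, which goes back to Krylov-Bogoliubov and Mather \cite{M91}, the comparison along a minimizer of the lower of two solutions, the test function $v-\eps$ for instability, and the Busemann-type construction in the proof of Theorem \ref{Man}. Lemma \ref{graph} is Fathi's differentiability argument \cite{F}; see \cite{WWY19b} for the contact case. Lower limits of bounded solutions are known to be stationary \cite{WWY19a,IWWY}. Connectedness arguments for basins are familiar from monotone dynamical systems \cite{Hirsch,DH}. Apart from textbook facts, the only result used without proof is the finite-time variational principle stated in Proposition \ref{known}.

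\subsection{Main results}
Let $\Phi_t$ be the local flow of \eqref{C}. An orbit is \emph{complete} if it is defined on $\R$. For $v\in\s$ put
\[
\Lambda_v:=\operatorname{cl}\{(x,Dv(x),v(x)):\ v\text{ is differentiable at }x\}.
\]
Let $\N_v$ be the union of the complete orbits contained in $\Lambda_v$, and let $\MM_v$ be the set of $\Phi_t$-invariant Borel probability measures supported in $\Lambda_v$. The Ma\~n\'e set $\N$ is the union of the semi-static orbits (Definition \ref{ss}). The set $\MM$ of Mather measures consists of the invariant Borel probability measures supported in $\N$.

The following statements are Theorems 1.1--1.4 of \cite{RWY}. The stability criterion, Theorem \ref{th1}, is the central one.

\begin{theorem}\label{Man}
$\N=\bigcup_{v\in\s}\N_v$.
\end{theorem}

Each $v\in\s$ is Lipschitz, so $\Lambda_v$ is compact and $\MM_v$ is weakly compact. Therefore the condition
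\begin{equation}\label{A1}\tag{A1}
\int H_u\,d\mu>0\quad\text{for all }\mu\in\MM_v
\end{equation}
holds if and only if there is $A>0$ with
\begin{equation}\label{A1'}\tag{A1$'$}
\int H_u\,d\mu>A\quad\text{for all }\mu\in\MM_v.
\end{equation}

\begin{theorem}\label{th1}
Let $v\in\s$ and $A>0$ satisfy \eqref{A1'}. Then there are $\Delta,C_0>0$ such that
\[
\|T_t\va-v\|_\infty\leqslant C_0e^{-At}\|\va-v\|_\infty\quad\text{whenever }\|\va-v\|_\infty\leqslant\Delta\text{ and }t\geqslant0.
\]
In particular, $v$ is asymptotically stable, and $\limsup_{t\to+\infty}t^{-1}\ln\|T_t\va-v\|_\infty\leqslant-A$ for all $\va\in B(v)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $v\in\s$, and suppose that
\begin{equation}\label{A2}\tag{A2}
\int H_u\,d\mu<0\quad\text{for some }\mu\in\MM_v.
\end{equation}
Then there is $\Delta'>0$ such that $\limsup_{t\to+\infty}\|T_t(v-\eps)-v\|_\infty\geqslant\Delta'$ for every $\eps>0$. In particular, $v$ is unstable.
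\end{theorem}

\begin{theorem}\label{th3}
Suppose that
\begin{equation}\label{A3}\tag{A3}
\int H_u\,d\mu>0\quad\text{for all }\mu\in\MM.
\end{equation}
Then \eqref{HJs} has at most one viscosity solution. If there is one, it is globally asymptotically stable.
\end{theorem}

Section 2 recalls the variational principle. Section 3 contains three lemmas on orbits and the proof of Theorem \ref{Man}. Theorems \ref{th1} and \ref{th2} are proved in Section 4, without using Theorem \ref{Man}. Theorem \ref{th3} is proved in Section 5.

\section{Notations and preliminaries}

\subsection{Notations}
We write $\|\cdot\|$ for the supremum norm and $z(s)=(x(s),p(s),u(s))$ for an orbit of \eqref{C}. Let
\[
L(x,\xi,u):=\sup_{p\in T^*_xM}\{\langle p,\xi\rangle-H(x,p,u)\}.
\]
This function is of class $C^2$ and $|L_u|\leqslant\lambda$. By convexity and compactness, the superlinearity of $H$ and of $L$ is uniform for $x\in M$ and bounded $u$. Along every orbit,
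\begin{equation}\label{ident}
p=L_\xi(x,\dot x,u),\qquad \dot u=L(x,\dot x,u),\qquad L_u(x,\dot x,u)=-H_u(z),\qquad \tfrac{d}{ds}H(z)=-H_u(z)H(z).
\end{equation}

For a Lipschitz curve $\gamma:[0,t]\to M$ and $r\in\R$, let $U_\gamma(\cdot\,;r)$ be the solution of the scalar equation
\begin{equation}\label{ode}
\dot U=L(\gamma,\dot\gamma,U)
\end{equation}
with $U(0)=r$. Since $|L_u|\leqslant\lambda$, it exists on $[0,t]$, and
\begin{equation}\label{gron}
e^{-\lambda s}(r'-r)\leqslant U_\gamma(s;r')-U_\gamma(s;r)\leqslant e^{\lambda s}(r'-r)\quad\text{for }r<r'.
\end{equation}

\subsection{Preliminaries}
Let $h_{y,r}(x,t)$ be the implicit action function of \cite{WWY17}. We use it in Herglotz' form, and the reader may take the formula in (1) below as its definition. For (1), see \cite{CCJWY}, where Appendix C treats manifolds, and \cite[Section 4.1]{CCWY} for the equivalence of the two forms. For (2) and (3), see \cite{WWY17,WWY19a}.

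\begin{proposition}\label{known}
Assume (H1)--(H3), and let $x,y\in M$, $r\in\R$, $t>0$.
\begin{itemize}
\item[(1)] $h_{y,r}(x,t)=\min\{U_\gamma(t;r):\gamma(0)=y,\ \gamma(t)=x\}$. Every minimizer $\gamma$ is of class $C^1$, and $(\gamma,L_\xi(\gamma,\dot\gamma,U),U)$ with $U=U_\gamma(\cdot\,;r)$ is an orbit of \eqref{C}.
\item[(2)] The map $(y,r,x,t)\mapsto h_{y,r}(x,t)$ is locally Lipschitz on $M\times\R\times M\times(0,+\infty)$.
\item[(3)] $T_t\va(x)=\min_{y\in M}h_{y,\va(y)}(x,t)$ for all $\va\in C(M,\R)$.
\end{itemize}
\end{proposition}

Combining (1) and (3) gives
\begin{equation}\label{rep}
T_t\va(x)=\min_{\gamma(t)=x}U_\gamma\big(t;\va(\gamma(0))\big).
\end{equation}
For a bounded function $\va$, not necessarily continuous, we define $T_t\va(x):=\inf_y h_{y,\va(y)}(x,t)$.

\begin{proposition}\label{basic}
Let $\va,\psi\in C(M,\R)$ and $t>0$.
\begin{itemize}
\item[(1)] $T_t$ preserves order, and $\|T_t\va-T_t\psi\|\leqslant e^{\lambda t}\|\va-\psi\|$.
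\item[(2)] Every minimizer in \eqref{rep} lifts to an orbit with $u(s)=T_s\va(x(s))$ for all $s\in[0,t]$. We call such an orbit \emph{optimal} for $\va$.
\item[(3)] $T_t\big(h_{y,r}(\cdot,s)\big)=h_{y,r}(\cdot,s+t)$ for all $s>0$.
\item[(4)] $T_t$ maps bounded functions to Lipschitz functions. If $\va_i\in C(M,\R)$ and $\inf_i\va_i$ is bounded, then $T_t(\inf_i\va_i)=\inf_iT_t\va_i$.
\item[(5)] There is an increasing homeomorphism $\Theta$ of $\R$, independent of $\va$, such that $\max T_1\va\leqslant\Theta(\min\va)$.
\end{itemize}
\end{proposition}

\begin{proof}
Item (1) follows from \eqref{gron} and \eqref{rep}. By \eqref{gron}, lowering the value of $U$ at an intermediate time lowers its final value. So the initial pieces of a minimizer are minimizers, and one may minimize over the initial piece first. With Proposition \ref{known}(1), this gives (2) and (3).

The first part of (4) follows from Proposition \ref{known}(2). The second part holds because $r\mapsto h_{y,r}(x,t)$ is continuous and increasing, and two infima can be interchanged.

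For (5), take $\Theta(r):=\max_{x,y}h_{y,r}(x,1)$. It is increasing and bi-Lipschitz by \eqref{gron}. If $y$ is a minimum point of $\va$, then $T_1\va\leqslant h_{y,\va(y)}(\cdot,1)\leqslant\Theta(\min\va)$.
\end{proof}

\section{The Ma\~n\'e set and Mather measures}

\subsection{Orbits near a stationary solution}
For $v\in\s$, let
\[
\Gamma_v:=\{(x,p,u)\in T^*M\times\R:\ u=v(x)\}.
\]
This closed set contains $\Lambda_v$ and places no restriction on $p$.

\begin{lemma}\label{graph}
If an orbit lies in $\Gamma_v$ during an open time interval, then $v$ is differentiable at $x(s)$ and $p(s)=Dv(x(s))$ throughout that interval. Hence $\N_v$ is the union of the complete orbits contained in $\Gamma_v$.
\end{lemma}

\begin{proof}
We may take $s=0$ and work in a chart around $x(0)$. Fix a small $\eta>0$, and for small $y$ let
\[
\gamma_y(s):=x(s)+(1-|s|/\eta)\,y,\quad |s|\leqslant\eta.
\]
Let $f_\pm(y)$ be the value at time $0$ of the solution of \eqref{ode} along $\gamma_y$ that equals $u(\pm\eta)=v(x(\pm\eta))$ at time $\pm\eta$. Both functions are of class $C^1$, and $f_\pm(0)=v(x(0))$. Apply \eqref{rep} with $\va=v$ to the two halves of $\gamma_y$, using \eqref{gron} on the second half. This gives
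\[
f_+(y)\leqslant v(x(0)+y)\leqslant f_-(y),
\]
so $v$ is differentiable at $x(0)$.

Next, \eqref{rep} along short segments issuing from $x(0)$ gives $\langle Dv(x(0)),\xi\rangle\leqslant L(x(0),\xi,u(0))$ for all $\xi$. Differentiating $v(x(s))=u(s)$ shows that equality holds at $\xi=\dot x(0)$. Therefore $Dv(x(0))=L_\xi(x(0),\dot x(0),u(0))=p(0)$.
\end{proof}

\begin{lemma}\label{compact}
For each $R>0$ there is a compact subset of $T^*M\times\R$ containing every orbit segment of duration at least $1$ on which $|u|\leqslant R$.
\end{lemma}

\begin{proof}
Each time interval of length $1$ contains a time at which $L(x,\dot x,u)=\dot u\leqslant2R$. At that time $\dot x$, and hence $p$ and $H$, are bounded in terms of $R$. Since $|\frac{d}{ds}H|\leqslant\lambda|H|$ by \eqref{ident}, $H$ is bounded in terms of $R$ on the whole interval. Superlinearity then bounds $p$.
\end{proof}

\begin{lemma}\label{limit}
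Let $v\in\s$, and let $z_n:[0,n]\to T^*M\times\R$ be orbits with $\max_s|u_n(s)-v(x_n(s))|\to0$. Then a subsequence of the measures $\mu_n:=\frac1n\int_0^n\delta_{z_n(s)}\,ds$ converges weakly to an element of $\MM_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, all $z_n$ lie in one compact set $K$. So a subsequence of $\{\mu_n\}$ converges to a probability measure $\mu$ supported in $K\cap\Gamma_v$. Cut off the vector field outside a neighborhood of $K$ to make the flow complete. For bounded continuous $f$ we have $|\int(f\circ\Phi_t-f)\,d\mu_n|\leqslant2|t|\,\|f\|/n$, so $\mu$ is invariant. Its support is thus a union of complete orbits of \eqref{C} in $K\cap\Gamma_v$. These lie in $\Lambda_v$ by Lemma \ref{graph}.
\end{proof}

\subsection{The decomposition of the Ma\~n\'e set}

\begin{definition}[\cite{RWY}]\label{ss}
A complete orbit is \emph{semi-static} if
\begin{align}
u(t_2)&=h_{x(t_1),u(t_1)}(x(t_2),t_2-t_1)&&\text{for all }t_1<t_2,\label{ss1}\\
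u(t_2)&=\inf_{t>0}h_{x(t_1),u(t_1)}(x(t_2),t)&&\text{for all }t_1\leqslant t_2.\label{ss2}
\end{align}
\end{definition}

\begin{proof}[Proof of Theorem \ref{Man}]
Consider a complete orbit in $\Gamma_v$, where $v\in\s$. For $t_1\leqslant t_2$ and $t>0$,
\[
h_{x(t_1),u(t_1)}(x(t_2),t)\geqslant T_tv(x(t_2))=u(t_2).
\]
If $t_1<t_2$, the curve $x|_{[t_1,t_2]}$ gives equality at $t=t_2-t_1$. If $t_1=t_2$, constant curves give equality in the limit $t\to0$. So the orbit is semi-static, and $\N_v\subset\N$.

Conversely, given a semi-static orbit, put
\[
W_{s,t}:=h_{x(s),u(s)}(\cdot,t),\qquad v:=\inf_{s\in\R,\ t>0}W_{s,t}.
\]
For $\tau>0$, \eqref{ss1} says that $W_{s-\tau,\tau}(x(s))=u(s)$. Hence $W_{s-\tau,t+\tau}=T_tW_{s-\tau,\tau}\leqslant W_{s,t}$. The infimum defining $v$ is therefore unchanged if we restrict it to $s\leqslant\sigma$, for any $\sigma\in\R$, or to $t>\tau$.

The first restriction and \eqref{ss2} give $v(x(\sigma))=u(\sigma)$ for all $\sigma$. The function $v$ is bounded, since $v\leqslant W_{0,1}$ and
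\[
u(0)=v(x(0))\leqslant W_{s,t+1}(x(0))\leqslant\Theta(\min W_{s,t})\quad\text{for all }s,t.
\]
The second restriction and Proposition \ref{basic}(3),(4) now give $T_\tau v=\inf_{s,t}W_{s,t+\tau}=v$. Thus $v$ is Lipschitz and belongs to $\s$. The orbit lies in $\Gamma_v$, hence in $\N_v$ by Lemma \ref{graph}.
\end{proof}

The support of any $\mu\in\MM_v$ is a union of complete orbits in $\Lambda_v$. So the first half of the proof shows that
\begin{equation}\label{incl}
\MM_v\subset\MM\quad\text{for all }v\in\s.
\end{equation}

\begin{remark}
In \cite{RWY}, the set $\N_v$ is described as $\bigcap_{t\geqslant0}\Phi_{-t}(\Lambda_v)$, and also as the set of points $(x,Dv(x),v(x))$ with $\lim_{t\to+\infty}T^+_tv(x)=v(x)$. Here $T^+_t$ is the forward semigroup,
\[
T_t^+v(x)=\max\{r:\ h_{x,r}(y,t)=v(y)\text{ for some }y\in M\}.
\]
We check that both descriptions agree with ours; nothing below depends on this.

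Call a curve calibrated if it is a minimizer in \eqref{rep} for $\va=v$. Since $h_{x,v(x)}(\cdot,t)\geqslant v$, we have $T_t^+v(x)\leqslant v(x)$, with equality exactly when a calibrated curve of duration $t$ starts at $x$. In particular, $T_t^+v$ is nonincreasing in $t$. So both sets contain $\N_v$, and under either description calibrated curves of every duration $t$ start at $x$. Precede such a curve by a minimizer for $T_tv(x)$. The result is calibrated, so it lifts to an orbit in $\Gamma_v$ on $[-t,t]$. By Lemma \ref{graph}, this orbit passes through $(x,Dv(x),v(x))$ at time $0$. As $t$ is arbitrary, both sets are contained in $\N_v$.
\end{remark}

\section{Stability and instability of stationary solutions}
Fix $v\in\s$.

\subsection{Key lemma}

\begin{lemma}\label{key}
There is a constant $C>0$ with the following property. Let $z$ be an orbit segment of duration at least $1$ with $|u(s)-v(x(s))|\leqslant1$. Let $U\neq u$ be another solution of \eqref{ode} along $x(\cdot)$, and put $\rho:=|U-u|$. Then $\rho>0$, and
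\[
\Big|\frac{d}{ds}\ln\rho(s)+H_u(z(s))\Big|\leqslant C\rho(s)\quad\text{whenever }\rho(s)\leqslant1.
\]
\end{lemma}

\begin{proof}
Positivity follows from \eqref{gron}. Subtracting the equations for $U$ and $u$ gives
\[
\frac{d}{ds}\ln\rho=\int_0^1L_u\big(x,\dot x,u+\theta(U-u)\big)\,d\theta.
\]
At $\theta=0$ the integrand equals $-H_u(z)$. When $\rho\leqslant1$, Lemma \ref{compact} confines its arguments to a fixed compact set, on which $L_{uu}$ is bounded.
\end{proof}

\subsection{The proof of Theorem \ref{th1}}

\begin{proof}
We claim that for some integer $n\geqslant1$,
\begin{equation}\label{contr}
\|T_n\va-v\|\leqslant e^{-An}\|\va-v\|\quad\text{whenever}\quad\|\va-v\|\leqslant e^{-\lambda n}/n.
\end{equation}
The claim implies the theorem. Indeed, iterating \eqref{contr} and using Proposition \ref{basic}(1) between multiples of $n$ gives the estimate with $\Delta=e^{-\lambda n}/n$ and $C_0=e^{(\lambda+A)n}$.

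Suppose the claim is false. Then for each $n$ there are $\va_n\in C(M,\R)$ and $y_n\in M$ with
\[
\eps_n:=\|\va_n-v\|\leqslant e^{-\lambda n}/n,\qquad |T_n\va_n(y_n)-T_nv(y_n)|>e^{-An}\eps_n.
\]
Label the two functions $\va_n,v$ as $\psi_n,\chi_n$ in such a way that $T_n\psi_n(y_n)<T_n\chi_n(y_n)$. Let $z_n$ be an optimal orbit for $\psi_n$ on $[0,n]$ with $x_n(n)=y_n$. Let $U_n$ solve \eqref{ode} along $x_n(\cdot)$ with $U_n(0)=\chi_n(x_n(0))$, and put $\rho_n:=|U_n-u_n|$.

We have $u_n(n)=T_n\psi_n(y_n)$, while $U_n(n)\geqslant T_n\chi_n(y_n)$ by \eqref{rep}. Hence
\[
\rho_n(n)>e^{-An}\eps_n\geqslant e^{-An}\rho_n(0).
\]
For $s\in[0,n]$, \eqref{gron} and Proposition \ref{basic}(1),(2) give
\[
\rho_n(s)\leqslant\frac1n,\qquad |u_n(s)-v(x_n(s))|\leqslant\|T_s\psi_n-v\|\leqslant\frac1n.
\]
Integrating the inequality of Lemma \ref{key}, we obtain
\[
\frac1n\int_0^nH_u(z_n(s))\,ds\leqslant\frac1n\ln\frac{\rho_n(0)}{\rho_n(n)}+\frac Cn<A+\frac Cn.
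\]
Lemma \ref{limit} now yields $\mu\in\MM_v$ with $\int H_u\,d\mu\leqslant A$. This contradicts \eqref{A1'}.
\end{proof}

\subsection{The proof of Theorem \ref{th2}}

\begin{proof}
Let $\mu\in\MM_v$ satisfy $\int H_u\,d\mu=-A'<0$. By Birkhoff's ergodic theorem, the support of $\mu$ contains an orbit $z$ with
\[
\lim_{t\to+\infty}\frac1t\int_0^tH_u(z(s))\,ds\leqslant-A'.
\]
Put $\Delta':=\min\{1,A'/(2C)\}$. Given $\eps>0$, let $U$ solve \eqref{ode} along $x(\cdot)$ with $U(0)=u(0)-\eps$. By \eqref{rep} and \eqref{gron},
\[
T_t(v-\eps)(x(t))\leqslant U(t)<u(t)=v(x(t)).
\]
Thus $\rho:=u-U$ satisfies $0<\rho(t)\leqslant\|T_t(v-\eps)-v\|$. If we had $\rho(t)\leqslant\Delta'$ for all $t\geqslant t_0$, then Lemma \ref{key} would give
\[
\ln\frac{\rho(t)}{\rho(t_0)}\geqslant-\int_{t_0}^tH_u(z(s))\,ds-\frac{A'}2(t-t_0)\longrightarrow+\infty,
\]
which is absurd. Hence $\limsup_{t\to+\infty}\|T_t(v-\eps)-v\|\geqslant\Delta'$.
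\end{proof}

\section{Uniqueness of stationary solutions}
Assume \eqref{A3}. By \eqref{incl} and Theorem \ref{th1}, every $v\in\s$ is asymptotically stable. This is the only consequence of \eqref{A3} that we need. It implies that each basin $B(v)$ is open, since $B(v)$ is the union of the preimages of a small open ball around $v$ under the continuous maps $T_t$.

\subsection{Bounded solutions}

\begin{lemma}\label{conv}
If $\sup_{t\geqslant0}\|T_t\va\|<+\infty$, then $\va\in B(v)$ for some $v\in\s$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{known}(2),(3) to $T_{t+s}\va=T_s(T_t\va)$ with $s\in[1,2]$. It shows that $(x,t)\mapsto T_t\va(x)$ is Lipschitz on $M\times[1,+\infty)$, with some constant $\ell$. For $1\leqslant a\leqslant b<+\infty$, put
\[
m_{a,b}:=\min_{a\leqslant s\leqslant b}T_s\va,\qquad m_a:=\inf_{s\geqslant a}T_s\va.
\]
These functions are uniformly bounded and equi-Lipschitz. Therefore the monotone limits $m_a=\lim_{b\to+\infty}m_{a,b}$ and $v:=\lim_{a\to+\infty}m_a$ are uniform. By Proposition \ref{basic}(4),
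\[
T_tm_{a,b}=m_{a+t,b+t},\qquad T_tm_a=m_{a+t}.
\]
Letting $a\to+\infty$ in the second identity shows that $v\in\s$.

Choose $\delta>0$ such that $B(v)$ contains the ball of radius $2\delta$ around $v$. Taking first $a$ and then $b$ large, we get $m_{a,b}\in B(v)$. We now shrink the interval $[a,b]$. For $a\leqslant b'\leqslant b$ and all $t\geqslant0$,
\[
\|T_tm_{a,b'}-T_tm_{a,b}\|=\|m_{a+t,b'+t}-m_{a+t,b+t}\|\leqslant\ell(b-b').
\]
If $\ell(b-b')\leqslant\delta$, then $T_tm_{a,b'}$ eventually lies within $2\delta$ of $v$, so $m_{a,b'}\in B(v)$. After finitely many such steps we reach $T_a\va=m_{a,a}\in B(v)$.
\end{proof}

\begin{remark}
In Step 4, Case (i), of the proof of \cite[Theorem 1.4]{RWY}, it is inferred from $\liminf_{t\to+\infty}T_t\va=v$ that a single function $T_t\va$ is uniformly close to $v$. Shrinking the interval as above justifies this inference.
\end{remark}

\begin{lemma}\label{bdd}
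If $v\in\s$ and $\va$ lies in the closure of $B(v)$, then $\sup_{t\geqslant0}\|T_t\va\|<+\infty$.
\end{lemma}

\begin{proof}
Let $R:=\|\va\|+\|v\|+1$. Suppose that $\min T_t\va>R$ for some $t>0$. Then some $\psi\in B(v)$ near $\va$ satisfies $\psi\leqslant R\leqslant T_t\psi$. Since $T_t$ preserves order, $T_{kt}\psi\geqslant R>\|v\|$ for all integers $k\geqslant1$. This contradicts $\psi\in B(v)$. Reversing the inequalities excludes $\max T_t\va<-R$ in the same way.

By Proposition \ref{basic}(5), it follows that for all $t\geqslant0$,
\[
-R\leqslant\max T_{t+1}\va\leqslant\Theta(\min T_t\va)\leqslant\Theta(R).
\]
Hence $\Theta^{-1}(-R)\leqslant T_t\va\leqslant\Theta(R)$ for $t\geqslant1$. On $[0,1]$ the solution is bounded by continuity.
\end{proof}

\subsection{The proof of Theorem \ref{th3}}

\begin{proof}
Let $v\in\s$, and let $\va$ lie in the closure of $B(v)$. By Lemmas \ref{bdd} and \ref{conv}, $\va\in B(v')$ for some $v'\in\s$. The open set $B(v')$ must meet $B(v)$, so $v'=v$. Thus $B(v)$ is closed. It is also open and nonempty, and $C(M,\R)$ is connected, so $B(v)=C(M,\R)$. Hence $v$ is globally asymptotically stable. Any stationary solution is fixed by $T_t$ and is attracted to $v$, so it equals $v$.
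\end{proof}

\begin{thebibliography}{99}

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, Herglotz' variational principle and Lax-Oleinik evolution, \emph{J. Math. Pures Appl.} 141 (2020), 99--136.

\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang and J. Yan, Herglotz' generalized variational principle and contact type Hamilton-Jacobi equations, in \emph{Trends in Control Theory and Partial Differential Equations}, Springer INdAM Ser. 32, 2019, 39--67; arXiv:1804.03411.

\bibitem{DH} E. N. Dancer and P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, \emph{J. Reine Angew. Math.} 419 (1991), 125--139.

\bibitem{F} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, preliminary version 10, 2008.

\bibitem{Hirsch} M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, \emph{J. Reine Angew. Math.} 383 (1988), 1--53.

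\bibitem{IWWY} H. Ishii, K. Wang, L. Wang and J. Yan, Hamilton-Jacobi equations with their Hamiltonians depending Lipschitz continuously on the unknown, \emph{Comm. Partial Differential Equations} 47 (2022), 417--452.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, On the inhomogeneous discounted Hamilton-Jacobi equations, arXiv:2605.05670.

\bibitem{M91} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} 207 (1991), 169--207.

\bibitem{NY} P. Ni and J. Yan, A PDE formulation of Lyapunov stability for contact-type Hamilton-Jacobi equations, arXiv:2604.24329.

\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, Lyapunov stability and uniqueness problems for Hamilton-Jacobi equations without monotonicity, arXiv:2501.08556.

\bibitem{WWY17} K. Wang, L. Wang and J. Yan, Implicit variational principle for contact Hamiltonian systems, \emph{Nonlinearity} 30 (2017), 492--515.

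\bibitem{WWY19a} K. Wang, L. Wang and J. Yan, Variational principle for contact Hamiltonian systems and its applications, \emph{J. Math. Pures Appl.} 123 (2019), 167--200.

\bibitem{WWY19b} K. Wang, L. Wang and J. Yan, Aubry-Mather theory for contact Hamiltonian systems, \emph{Comm. Math. Phys.} 366 (2019), 961--1023.

\bibitem{XYZ} Y. Xu, J. Yan and K. Zhao, Stability of solutions to contact Hamilton-Jacobi equation on the circle, arXiv:2401.14679.

\end{thebibliography}

\end{document}
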